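\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{pt}[defi]{}
\newtheorem{thmm}{Theorem}
\newtheorem{coro}[thmm]{Corollary}
\newtheorem*{quest}{\underline{Question}}
\newtheorem*{set}{\underline{Setting}}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathfrak m}

\title[On isolated zeros of multiplier ideals]{On isolated zeros of multiplier ideals and the separation of tangent vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angehrn and Siu showed that a multiple of an ample line bundle, bounded in terms of the dimension, carries a singular metric whose multiplier ideal has an isolated zero at any prescribed point. If the zero could be taken of order two, adjoint bundles would be very ample with a bound depending only on the dimension. We prove that this cannot be done in any dimension at least three. More precisely, the zero set of a multiplier ideal of order at least two at a point can always be cut down to codimension two, and in general no further.
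\end{abstract}

\maketitle

\section{{\bf Introduction}}

This paper concerns the singular metrics that can be placed on a bounded multiple of an ample line bundle, with a view to the very ampleness part of Fujita's conjecture. We begin with the notation needed to state the problem. Throughout,
\begin{itemize}
\item[-] $X$ is a connected complex projective manifold of dimension $n$, and $\m_x$ is the maximal ideal of a point $x\in X$;
\item[-] $A$ is an ample line bundle on $X$, and tensor products are written additively.
\end{itemize}

\begin{defi}
(1) {\bf (Semipositive metrics)} A singular hermitian metric $h$ on a line bundle is {\it semipositive} if locally $h=e^{-2\varphi}$ with $\varphi\not\equiv-\infty$ plurisubharmonic.\\
(2) {\bf (Lelong numbers)} We write $\nu(h,x)=\nu(\varphi,x)$ for the Lelong number at $x$, normalized by $\nu(\log|z|,0)=1$. For a prime divisor $\Sigma$ we put $\nu(h,\Sigma)=\inf_{x\in\Sigma}\nu(h,x)$.\\
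(3) {\bf (Multiplier ideals)} $\I(h)=\I(\varphi)$ is the sheaf of holomorphic germs $f$ such that $|f|^2e^{-2\varphi}$ is locally integrable, and $V(h)$ is its zero set.\\
(4) {\bf (Isolated zeros)} We say that $\I(h)$ has an {\it isolated zero of order at least $k$} at $x$ if $x$ is an isolated point of $V(h)$ and $\I(h)_x\subseteq\m_x^k$.
\end{defi}

Suppose that $mA$ carries a semipositive metric whose multiplier ideal has an isolated zero of order at least $s+1$ at $x$. Then $K_X+(m+1)A$ generates $s$-jets at $x$, by Nadel's vanishing theorem \cite{na}. For $s=0$, Angehrn and Siu \cite{as} constructed such metrics for all $m>n(n+1)/2$, and they treated pairs of distinct points in the same way. The case $s=1$ is the one missing for very ampleness.

\begin{quest}
Is there an integer $m=m(n)$ such that, for all $X$, $A$ and $x\in X$, the bundle $mA$ carries a semipositive metric whose multiplier ideal has an isolated zero of order at least $2$ at $x$?
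\end{quest}

Our main result is that there is no such integer when $n\geqslant3$.

\begin{thmm}\label{main}
Let $n\geqslant3$ and $m\geqslant1$ be integers. There exist an $n$-dimensional $X$, an ample line bundle $A$, and a connected closed submanifold $Z\subseteq X$ of codimension $2$, with ideal sheaf $\I_Z$, such that every semipositive metric $h$ on $mA$ satisfies at least one of the following statements.\\
{\bf (I)} $Z\subseteq V(h)$.\\
{\bf (II)} For every $x\in Z$ we have $\I_{Z,x}\subseteq\I(h)_x$ and $\nu(h,x)<5/2$.
\end{thmm}

Since $\dim Z\geqslant1$ and $\I_{Z,x}\not\subseteq\m_x^2$, we obtain the following at once.

\begin{coro}\label{cor}
In the situation of Theorem \ref{main}, let $x\in Z$. If $\I(h)_x\subseteq\m_x^2$, or if $\nu(h,x)\geqslant n$, then $V(h)$ contains $Z$. In particular, the Question has a negative answer for every $n\geqslant3$.
\end{coro}

The bundle $L=mA$ satisfies $L^{\dim W}\cdot W\geqslant m^{\dim W}$ for every subvariety $W$. Hence no lower bounds for these intersection numbers, such as those assumed in \cite{as}, can produce isolated zeros of order $2$. The statements also apply to effective $\mathbf Q$-divisors numerically equivalent to $cA$ with $c\leqslant m$, since such a divisor defines a semipositive metric on $mA$ with the same singularities.

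The codimension of $Z$ is optimal, by the next result.

\begin{thmm}\label{codim2}
Let $n\geqslant2$, $s\geqslant0$ and $m>(n+s)^{n/(n-1)}$ be integers. For all $X$, $A$ and $x\in X$ there is a semipositive metric $h$ on $mA$ such that
$$
\nu(h,x)\geqslant n+s,\qquad \I(h)_x\subseteq\m_x^{s+1},\qquad \mathrm{codim}\,V(h)\geqslant2 .
$$
\end{thmm}

The case of curves being trivial, the answer to the Question is affirmative exactly when $n\leqslant2$. For surfaces, Theorem \ref{codim2} is essentially contained in the proof of Reider's theorem by vanishing theorems (see \cite{lls}). Our proof is the same comparison of volumes in arbitrary dimension.

We now recall earlier work. Fujita's conjecture \cite{fu87} predicts that $K_X+mA$ is globally generated for $m\geqslant n+1$ and very ample for $m\geqslant n+2$. For global generation, a linear bound was found by Han \cite{han}, and a proof of the sharp bound is given in \cite{oai}. Far less is known about very ampleness; see \cite{dao} for recent results. The separation of infinitely near points was left open on threefolds in \cite{fu94}, and to our knowledge no bound for $m$ depending only on $n$ is known for any $n\geqslant3$. Isolated zeros of high order have been constructed on bundles of the form $K_X+mA$ by Demailly \cite{de93,de96} and Siu \cite{siu96}; see also Ein, Lazarsfeld and Nakamaye \cite{eln}. This is why their theorems concern $2K_X+mA$. By Theorem \ref{main}, the extra copy of $K_X$ cannot be removed from any argument that proceeds through isolated zeros.

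The closest earlier examples are those of Miranda (\cite{el}; \cite[Example 5.2.1]{pag}), which have arbitrarily small Seshadri constants. They exclude metrics with a large Lelong number at $x$ that are locally bounded on a punctured neighborhood of $x$. Nadel's theorem needs only local integrability there, and Theorem \ref{codim2} shows that Miranda's surfaces are no obstruction to that.

Theorem \ref{main} does not decide Fujita's very ampleness conjecture. In our examples, $K_X+3A$ does separate tangent vectors at the points of $Z$, as one sees by extending sections from a nonreduced structure on the whole of $Z$ (Remark \ref{still}).

The technical result behind Theorem \ref{main} says that, along $Z$, every semipositive metric is a power of one fixed equation up to a term with small Lelong numbers.

\begin{thmm}\label{rigid}
Let $n\geqslant3$ and $b\geqslant3$ be integers. There exist an $n$-dimensional $X$, an ample line bundle $A$, a prime divisor $\Sigma$, a connected closed submanifold $Z\subseteq\Sigma$ of codimension $2$ in $X$, and an integer $N\geqslant8$ with the following properties.
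\begin{itemize}
\item[(i)] Around each point of $Z$ there are coordinates $(z_1,\dots,z_n)$ in which $Z=\{z_1=z_2=0\}$ and $\Sigma=\{z_1^N-z_2^N=0\}$.
\item[(ii)] For every $m\geqslant1$, every semipositive metric $h$ on $mA$, and every $x\in Z$,
$$
\nu(h,x)\leqslant N\,\nu(h,\Sigma)+\frac{m\,n(n-1)}{2(b-1)} .
$$
\end{itemize}
\end{thmm}

Theorem \ref{rigid} is proved in two steps. In Section \ref{scheme} we bound Lelong numbers by means of a flag of submanifolds in the normalization of $\Sigma$. The bound is small when the degrees of the members of the flag decrease rapidly as their dimension grows. It uses successive orders of vanishing along the flag, as in the theory of Okounkov bodies \cite{lm}. In Section \ref{constr} we construct such a flag on $X=S\times E^{n-2}$. Here $E$ is an elliptic curve, and $S$ is a surface built by Miranda's method which also maps onto $E$. The polarization is not a product: it couples the factors through a nearly degenerate quadratic form. Classes of this kind are familiar from Koll\'ar's example on $E\times E$ \cite[Example 1.5.7]{pag} and from Faltings' work on diophantine approximation \cite{fa}. Theorems \ref{main} and \ref{codim2} are proved in Section \ref{proofs}. The standard facts we use are stated in the appendix.

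\section{{\bf A general estimate for Lelong numbers}}\label{scheme}

In this section we work with the following data.

\begin{set}
Let $(X,A,\Sigma,x,\mu,W_\bullet)$, with $n\geqslant2$, consist of $X$ and $A$ together with
\begin{itemize}
\item[(i)] a prime divisor $\Sigma\subseteq X$ and a point $x\in\Sigma$,
\item[(ii)] connected projective manifolds $W_{n-1}\supseteq\dots\supseteq W_1$ with $\dim W_j=j$,
\item[(iii)] a finite surjective morphism $\mu:W_{n-1}\to\Sigma$, and
\item[(iv)] a nonempty finite set $W_0\subseteq W_1$ with $\mu(W_0)=\{x\}$,
\end{itemize}
such that
\begin{align}\label{triv}
\mathcal O_X(\Sigma)|_\Sigma\ \text{ and }\ \mathcal O_{W_j}(W_{j-1})|_{W_{j-1}}\ \ (2\leqslant j\leqslant n-1)\ \text{ are numerically trivial.}
\end{align}
\end{set}

We use the same letter for a line bundle on $X$ and for its pullbacks to the $W_j$. Put
$$
d_0=\#W_0,\qquad d_j=A^j\cdot W_j\quad(1\leqslant j\leqslant n-1).
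$$
Since $\mu$ is finite, $A$ is ample on every $W_j$, and all the $d_j$ are positive.

\begin{thm}\label{general}
For every semipositive metric $h$ on $mA$,
$$
\nu(h,x)\leqslant\nu(h,\Sigma)\,\mult_x\Sigma+m\sum_{j=1}^{n-1}\frac{d_j}{d_{j-1}} .
$$
\end{thm}

We deduce this from the corresponding statement for holomorphic sections. For a line bundle $B$ on $X$ let
$$
\ell(B)=\sum_{j=1}^{n-1}\frac{B\cdot A^{j-1}\cdot W_j}{d_{j-1}} .
$$
Then $\ell$ is additive, and $\ell(A)=\sum_j d_j/d_{j-1}$.

\begin{lem}\label{sections}
For every line bundle $B$ on $X$ and every nonzero $s\in\Gamma(X,B)$,
$$
\mult_x s\leqslant\ord_\Sigma(s)\,\mult_x\Sigma+\ell(B).
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{general} assuming Lemma \ref{sections}]
Let $a=\nu(h,\Sigma)$. By Theorem \ref{siu}, there is a smooth point $p$ of $\Sigma$ near which the weight of $h$ is $a\log|g|+\psi$, where $g$ is an equation of $\Sigma$ and $\psi$ is plurisubharmonic with $\nu(\psi,p)=0$.

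Let $k\geqslant1$. Near $p$, the function $|g|^{-2(ka-\lfloor ka\rfloor)}$ lies in $L^r$ for some $r>1$, and $e^{-2k\psi}$ lies in $L^{r'}$ for every finite $r'$ by Theorem \ref{skoda}(1). H\"older's inequality gives
$$
g^{\lfloor ka\rfloor}\in\I(h^k)_p .
$$
Let $G$ be the line bundle of Theorem \ref{generation}, which does not depend on $k$. The sheaf $\mathcal O_X(G+kmA)\otimes\I(h^k)$ is globally generated, so it has a global section $s_k$ with $\ord_\Sigma(s_k)\leqslant ka$. By Theorem \ref{skoda}(2), $\mult_xs_k\geqslant k\,\nu(h,x)-n$. Lemma \ref{sections} now gives
$$
k\,\nu(h,x)-n\leqslant ka\,\mult_x\Sigma+\ell(G)+km\,\ell(A).
$$
Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sections}]
Let $a=\ord_\Sigma(s)$, and write $s=\sigma^as'$, where $\sigma$ is the canonical section of $\mathcal O_X(\Sigma)$. Then
\begin{align}\label{split}
\mult_xs=a\,\mult_x\Sigma+\mult_xs'.
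\end{align}
We construct, for $j=n-1,\dots,1$, a nonzero section $s_j$ of a line bundle $B_j$ on $W_j$ that is numerically equivalent to $B$.

First let $s_{n-1}=\mu^*(s'|_\Sigma)$. It is nonzero because $s'$ does not vanish identically on $\Sigma$, and its line bundle is numerically equivalent to $B$ by (\ref{triv}).

Suppose that $s_j$ has been constructed and $j\geqslant2$. Let $a_j$ be its order of vanishing along $W_{j-1}$, and let $t_j$ be the canonical section of $\mathcal O_{W_j}(W_{j-1})$. Put
$$
s_{j-1}=\big(s_j/t_j^{a_j}\big)\big|_{W_{j-1}} .
$$
This section is nonzero, and its line bundle is again numerically equivalent to $B$ by (\ref{triv}). Intersecting the effective divisor $\mathrm{div}(s_j)-a_jW_{j-1}$ with $A^{j-1}$ yields
\begin{align}\label{aj}
a_j\,d_{j-1}\leqslant B\cdot A^{j-1}\cdot W_j .
\end{align}

Finally, choose $p\in W_0$ at which $s_1$ has the least order of vanishing, and call this order $a_1$. The divisor of $s_1$ has degree $B\cdot W_1$, so (\ref{aj}) also holds for $j=1$.

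Multiplicities do not decrease under pullback or restriction, and each $W_{j-1}$ is smooth at $p$. Therefore
$$
\mult_xs'\leqslant\mult_ps_{n-1},\qquad
\mult_ps_j\leqslant a_j+\mult_ps_{j-1}\quad(2\leqslant j\leqslant n-1).
$$
Hence $\mult_xs'\leqslant a_1+\dots+a_{n-1}$, which is at most $\ell(B)$ by (\ref{aj}). The lemma follows from (\ref{split}).
\end{proof}

\section{\bf Proof of Theorem \ref{rigid}}\label{constr}

Define integers $u_i$ by
$$
u_0=0,\qquad u_1=1,\qquad u_{i+1}=b\,u_i-u_{i-1}.
$$
By induction the sequence is increasing and
\begin{align}\label{growth}
u_{i+1}\geqslant(b-1)\,u_i .
\end{align}
Put $N=u_n$, so that $N\geqslant u_3=b^2-1\geqslant8$. Fix an elliptic curve $E$ with origin $o$.

\begin{pt}[{\bf A curve with a point of multiplicity $N$}]
Choose $o'\in E\setminus\{o\}$. Let $M=\mathcal O_E(No+o')$, which has degree $k=N+1$. Let $\tau_1$ be its canonical section, and let $\tau_0$ be a section of $M$ that vanishes neither at $o$ nor at $o'$. On $E\times\mathbf P^1$ consider the very ample line bundle $H=M\boxtimes\mathcal O(N)$ and the curve
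$$
C_0=\{\tau_0\,\xi_1^N=\tau_1\,\xi_0^N\}\in|H|,
$$
where $[\xi_0:\xi_1]$ are homogeneous coordinates on $\mathbf P^1$.

The curve $C_0$ contains no fiber of the projection to $E$. The polynomial $w^N-\tau_1/\tau_0$ is irreducible over $\mathbf C(E)$, by Eisenstein's criterion at $o'$. Hence $C_0$ is reduced and irreducible, and it has degree $N$ over $E$.

Let $y=(o,[1:0])$. Take $z_1=\xi_1/\xi_0$, and take a local coordinate $z_2$ on $E$ at $o$ with $z_2^N=\tau_1/\tau_0$. Then
\begin{align}\label{local}
C_0=\{z_1^N-z_2^N=0\}\quad\text{near }y .
\end{align}
\end{pt}

\begin{pt}[{\bf The surface}]\label{surface}
Following Miranda, we place $C_0$ in a pencil all of whose members are reduced and irreducible.

We have $\dim|H|=(N+1)k-1$. A member of $|H|$ which is reducible or nonreduced is a sum of two nonzero effective divisors $D_i\in|M_i\boxtimes\mathcal O(N_i)|$, where
$$
M_1+M_2=M,\qquad N_1+N_2=N,\qquad N_i\geqslant0,\qquad k_i:=\deg M_i\geqslant0 .
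$$
If $k_1,k_2\geqslant1$, these sums form a family of dimension at most
$$
1+\big((N_1+1)k_1-1\big)+\big((N_2+1)k_2-1\big),
$$
the first term accounting for the choice of $M_1$. Its codimension in $|H|$ is at least $N_1k_2+N_2k_1\geqslant N$. If, say, $k_1=0$, then $M_1$ is trivial and $N_1\geqslant1$. The family then has dimension at most $N_1+(N_2+1)k-1$, and so codimension at least $N_1(k-1)\geqslant N$.

Thus the members that are reducible or nonreduced form a closed subset of $|H|$ of codimension at least $2$, which does not contain $C_0$. For general $C_1\in|H|$, the pencil spanned by $C_0$ and $C_1$ misses this subset, and $C_1$ meets $C_0$ transversally at smooth points of both curves.

Let $S$ be the blowup of $E\times\mathbf P^1$ at the points of $C_0\cap C_1$. The pencil defines a morphism $f:S\to\mathbf P^1$ whose fibers are all reduced and irreducible. We use the following notation:
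\begin{itemize}
\item[-] $C\simeq C_0$ is the fiber of $f$ through $y$;
\item[-] $R$ is one of the exceptional curves, so that $R\cdot C=1$;
\item[-] $\phi:S\to E$ is the projection and $F=\phi^*o$, so that $F\cdot C=N$.
\end{itemize}
\end{pt}

\begin{pt}[{\bf A nearly degenerate class on $E^{n-1}$}]
Let $p_1,\dots,p_{n-1}:E^{n-1}\to E$ be the projections. For $t\in\mathbf Q$ put
$$
\Theta_t=t\,p_1^*o+b\sum_{j=2}^{n-1}p_j^*o+\sum_{j=2}^{n-1}\Big((p_{j-1}+p_j)^*o-p_{j-1}^*o-p_j^*o\Big).
$$
Note that $\Theta_0$ is an integral divisor. Let $\zeta$ be a linear coordinate on the universal cover of $E$, scaled so that $\int_E\sqrt{-1}\,d\zeta\wedge d\overline\zeta=1$. Then $c_1(\Theta_t)$ is represented by $\sqrt{-1}\sum_{i,j}Q_{ij}(t)\,d\zeta_i\wedge d\overline\zeta_j$, where $Q(t)$ is the tridiagonal matrix of order $n-1$
$$
Q(t)=\begin{pmatrix}
t&1&&\\
1&b&\ddots&\\
&\ddots&\ddots&1\\
&&1&b
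\end{pmatrix}.
$$
Let $\Delta_j(t)$ be its leading principal minor of order $j$, with $\Delta_0=1$. Then
\begin{align}\label{deg theta}
\Theta_t^{\,j}\cdot\big(E^j\times\{\text{point}\}\big)=j!\,\Delta_j(t)\qquad(1\leqslant j\leqslant n-1).
\end{align}
We have $\Delta_1=t$ and $\Delta_{j+1}=b\,\Delta_j-\Delta_{j-1}$. This is the recursion for the $u_i$ read backwards. So for $t_0=u_{n-1}/N$ we obtain
\begin{align}\label{minors}
\Delta_j(t_0)=\frac{u_{n-j}}{N}>0\qquad(0\leqslant j\leqslant n-1).
\end{align}
Hence $Q(t_0)$ is positive definite. Fix a rational number $t_1<t_0$ so close to $t_0$ that $Q(t_1)$ is still positive definite. Then $\Theta_{t_1}$ is ample.
\end{pt}

\begin{pt}[{\bf The polarized manifold}]\label{polar}
The $\mathbf Q$-divisor $u_{n-1}R-t_1F$ has degree $N(t_0-t_1)>0$ on the fibers of $f$. These fibers are irreducible, so the divisor is $f$-ample. Hence
$$
u_{n-1}R-t_1F+(q-1)C
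$$
is ample for a sufficiently large integer $q$; see \cite[Theorem 1.7.8 and Proposition 1.7.10]{pag}. Put $A_S=u_{n-1}R+qC$ and
$$
X=S\times E^{n-2},\qquad \Sigma=C\times E^{n-2},\qquad Z=\{y\}\times E^{n-2}.
$$
Property (i) of Theorem \ref{rigid} follows from (\ref{local}).

Let $\pi:X\to S$ be the projection, and let $\Phi=\phi\times\mathrm{id}:X\to E^{n-1}$. We define the line bundle
$$
A=\pi^*A_S+\Phi^*\Theta_0 .
$$
Since $\Phi^*p_1^*o=\pi^*F$, for every $t\in\mathbf Q$ we have
\begin{align}\label{decomp}
A=\pi^*(A_S-tF)+\Phi^*\Theta_t .
\end{align}
For $t=t_1$, both $A_S-t_1F$ and $\Theta_{t_1}$ are ample, and $(\pi,\Phi):X\to S\times E^{n-1}$ is a closed embedding. Therefore $A$ is ample. By the choice of $q$, the same argument shows that $A-\Sigma$ is ample.
\end{pt}

\begin{pt}[{\bf The flag and its degrees}]
Let $x=(y,e_1,\dots,e_{n-2})\in Z$, and let $\widetilde C\to C$ be the normalization. By (\ref{local}), the set $P\subseteq\widetilde C$ of points over $y$ has exactly $N$ elements. Put
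\begin{align*}
W_j&=\widetilde C\times E^{j-1}\times\{(e_j,\dots,e_{n-2})\}\qquad(1\leqslant j\leqslant n-1),\\
W_0&=P\times\{(e_1,\dots,e_{n-2})\},
\end{align*}
and let $\mu:W_{n-1}=\widetilde C\times E^{n-2}\to\Sigma$ be the natural map. The divisor $\Sigma$ is a fiber of $f\circ\pi$. For $j\geqslant2$, the divisor $W_{j-1}$ is a fiber of a projection $W_j\to E$. Hence (\ref{triv}) holds, and we are in the Setting of Section \ref{scheme}.

Now take $t=t_0$ in (\ref{decomp}). We have $(A_S-t_0F)\cdot C=u_{n-1}-t_0N=0$. So the pullback of $A$ to $W_{n-1}$ is numerically equivalent to that of $\Theta_{t_0}$. The map induced by $\Phi$ sends $W_j$ onto $E^j\times\{\text{point}\}$ with degree $N$. From (\ref{deg theta}) and (\ref{minors}) we obtain
$$
d_j=N\cdot j!\,\Delta_j(t_0)=j!\,u_{n-j}\qquad(1\leqslant j\leqslant n-1).
$$
The formula $d_j=j!\,u_{n-j}$ also holds for $j=0$, because $d_0=N=u_n$. By (\ref{growth}),
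$$
\sum_{j=1}^{n-1}\frac{d_j}{d_{j-1}}=\sum_{j=1}^{n-1}\frac{j\,u_{n-j}}{u_{n-j+1}}\leqslant\frac{n(n-1)}{2(b-1)} .
$$
Since $\mult_x\Sigma=N$, property (ii) follows from Theorem \ref{general}. This proves Theorem \ref{rigid}.\qed
\end{pt}

\section{\bf Proofs of Theorems \ref{main} and \ref{codim2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{rigid} with $b=mn(n-1)+2$. Let $h$ be a semipositive metric on $mA$, and put $a=\nu(h,\Sigma)$. Let $x\in Z$, and take coordinates at $x$ as in Theorem \ref{rigid}(i). Write
$$
g=z_1^N-z_2^N,\qquad \rho=\big(|z_1|^2+|z_2|^2\big)^{1/2}.
$$
By Theorem \ref{siu}, the weight of $h$ near $x$ is $\varphi=a\log|g|+\psi$ with $\psi$ plurisubharmonic. Theorem \ref{rigid}(ii) gives
\begin{align}\label{small}
\nu(\psi,x)=\nu(h,x)-aN<\frac12 .
\end{align}

{\bf Case 1: $aN\geqslant2$.} Since $\psi$ is bounded above near $x$, we have $e^{-2\varphi}\geqslant c\,\rho^{-2aN}$ there for some $c>0$. This function is not integrable near $x$. As $x\in Z$ was arbitrary, {\bf (I)} holds.

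{\bf Case 2: $aN<2$.} By (\ref{small}) we have $\nu(h,x)<5/2$. On a small neighborhood $U$ of $x$, the Cauchy--Schwarz inequality gives
$$
\int_U\rho^2e^{-2\varphi}\leqslant\left(\int_U\rho^4\,|g|^{-4a}\right)^{1/2}\left(\int_Ue^{-4\psi}\right)^{1/2}.
$$
The second factor is finite by Theorem \ref{skoda}(1), because $\nu(2\psi,x)<1$. In polar coordinates for $(z_1,z_2)$, the integral in the first factor is at most a constant times
$$
\int_0^1\rho^{\,7-4aN}\,d\rho\ \cdot\int_{\{\rho=1\}\subseteq\mathbf C^2}|g|^{-4a}.
$$
The radial integral converges because $aN<2$. The spherical integral converges because $g$ vanishes transversally along $N$ disjoint circles in the sphere, which have real codimension $2$, and $4a<8/N\leqslant1$. Hence $z_1,z_2\in\I(h)_x$. As $x\in Z$ was arbitrary, {\bf (II)} holds.
\end{proof}

\begin{rmk}\label{still}
In these examples, $L=K_X+m'A$ generates $1$-jets at every $x\in Z$ for all $m'\geqslant3$. Indeed, $m'A-\frac3N\Sigma$ is ample by \ref{polar}. Blowing up $Z$ resolves $\Sigma$ near $Z$, and shows that the multiplier ideal of $\frac3N\Sigma$ equals $\I_Z^2$ there. By Nadel vanishing, every section of $L\otimes\mathcal O_X/\I_Z^2$ therefore extends to $X$. The normal bundle of $Z$ is trivial, so we have an exact sequence
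$$
0\longrightarrow(L|_Z)^{\oplus2}\longrightarrow L\otimes\mathcal O_X/\I_Z^2\longrightarrow L|_Z\longrightarrow0 .
$$
On the abelian variety $Z$, the bundle $L|_Z\simeq m'A|_Z$ is very ample by Lefschetz's theorem, and $H^1(Z,L|_Z)=0$. The sections of the left-hand term give the derivatives normal to $Z$ at $x$. Those of the right-hand term lift, and give the $1$-jets along $Z$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{codim2}]
Put $t=n+s$ and $v=A^n\geqslant1$. Our assumption reads $m^{n-1}>t^n$. Let $\Lambda_k\subseteq\Gamma(X,kmA)$ be the space of sections vanishing to order at least $kt$ at $x$. Counting conditions gives
\begin{align}\label{count}
\dim\Lambda_k\geqslant(m^nv-t^n)\frac{k^n}{n!}+O(k^{n-1}).
\end{align}
In particular $\Lambda_k\neq0$ for large $k$. Let $F_k$ be its fixed divisor.

We claim that $F_k\cdot A^{n-1}<k$ for all large $k$. If $F_k\cdot A^{n-1}\geqslant k$, then Lemma \ref{h0}, applied to $B=kmA-F_k$ and a fixed very ample multiple of $A$, yields
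$$
\dim\Lambda_k\leqslant v\Big(m-\frac1v\Big)^n\frac{k^n}{n!}+O(k^{n-1}).
$$
But $v(m-1/v)^n\leqslant m^nv-m^{n-1}<m^nv-t^n$, so this contradicts (\ref{count}) when $k$ is large. The claim follows.

Fix such a $k\geqslant2$. Every prime divisor has degree at least $1$ with respect to $A$, so all coefficients of $F_k$ are less than $k$. By Bertini's theorem, the divisor of a general $\sigma\in\Lambda_k$ is the sum of $F_k$ and a reduced divisor having no component in common with $F_k$. Let $h$ be the metric on $mA$ with weight $\frac1k\log|\sigma|$. All coefficients of $\frac1k\mathrm{div}(\sigma)$ are less than $1$. Hence $V(h)$ lies in the singular locus of the support of $\mathrm{div}(\sigma)$, which has codimension at least $2$ in $X$. Finally $\nu(h,x)\geqslant n+s$, so $\I(h)_x\subseteq\m_x^{s+1}$ by Theorem \ref{skoda}(2).
\end{proof}

\appendix

\section{\bf Preliminaries on singular metrics and linear systems}

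Proofs of the next three theorems can also be found in \cite{de12}.

\begin{thm}[Skoda \cite{sk}]\label{skoda}
Let $\varphi$ be plurisubharmonic near a point $x$ of an $n$-dimensional manifold.\\
(1) If $\nu(\varphi,x)<1$, then $e^{-2\varphi}$ is integrable near $x$.\\
(2) If $\nu(\varphi,x)\geqslant n+s$ for an integer $s\geqslant0$, then $\I(\varphi)_x\subseteq\m_x^{s+1}$.
\end{thm}

\begin{thm}[Siu \cite{siu74}]\label{siu}
Let $h$ be a semipositive metric, $\Sigma$ a prime divisor, and $a=\nu(h,\Sigma)$. Then $\nu(h,p)=a$ for all $p\in\Sigma$ outside a countable union of proper analytic subsets of $\Sigma$. If $\varphi$ is a local weight of $h$ and $g$ is a reduced local equation of $\Sigma$, then $\varphi=a\log|g|+\psi$ with $\psi$ plurisubharmonic.
\end{thm}

\begin{thm}[Siu \cite{siu98}]\label{generation}
There is a line bundle $G$ on $X$ such that $\mathcal O_X(G+L)\otimes\I(h)$ is globally generated for every line bundle $L$ on $X$ and every semipositive metric $h$ on $L$.
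\end{thm}

We also used the following standard bound, whose proof we recall.

\begin{lem}\label{h0}
Let $H$ be a very ample line bundle on $X$, let $B$ be any line bundle, and put $\beta=B\cdot H^{n-1}/H^n$. Then $h^0(X,B)=0$ if $\beta<0$, and $h^0(X,B)\leqslant H^n(\beta+n)^n/n!$ if $\beta\geqslant0$.
\end{lem}

\begin{proof}
The first assertion is clear. For the second we use induction on $n$. If $n=1$, it follows from $h^0(X,B)\leqslant\deg B+1$. If $n\geqslant2$, take a smooth $Y\in|H|$, which is connected. The restriction sequences for $Y$ and the induction hypothesis give
\begin{align*}
h^0(X,B)&\leqslant\sum_{i=0}^{\lfloor\beta\rfloor}h^0\big(Y,(B-iH)|_Y\big)
\leqslant H^n\sum_{i=0}^{\lfloor\beta\rfloor}\frac{(\beta-i+n-1)^{n-1}}{(n-1)!}\\
&\leqslant H^n\int_0^{\beta+n}\frac{r^{n-1}}{(n-1)!}\,dr=H^n\,\frac{(\beta+n)^n}{n!}.\qedhere
\end{align*}
\end{proof}

\end{document}
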